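# Extrapolation is not needed: the Arrow–Hurwicz method has rate O(1/N) up to a sharp stepsize threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Arrow–Hurwicz method is the primal–dual hybrid gradient method without extrapolation. In game theory it is called alternating gradient descent–ascent. We prove that on every bilinearly coupled convex–concave problem in Hilbert space that has a saddle point, its iterates are bounded and their averages converge with gap $O(1/N)$, provided $\tau\sigma\|A\|^2<2$. The constants do not depend on the functions or on the dimension. The threshold 2 is sharp, already for polytopes in $\mathbb R^3$, although the threshold for unconstrained bilinear problems is 4. The same condition gives convergence of the Chambolle–Pock iterates for every extrapolation parameter $\theta\in(0,\frac12]$. We also obtain the exact stepsize region of the Condat–Vũ method and an $O(1/N)$ rate for round-robin play in constrained zero-sum network games. The proof uses a Zames–Falb multiplier with infinite memory and a harmonic extension of the trajectory.

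## 1. Introduction

Let $A$ be a bounded linear operator between real Hilbert spaces, and consider

$$\min_x\max_y\ \mathcal L(x,y)=F_1(x)+\langle Ax,y\rangle-F_2(y),\qquad F_i=g_i+h_i. \tag{1}$$

Each $g_i$ is proper, lower semicontinuous (lsc) and convex. Each $h_i$ is convex with $L_i$-Lipschitz gradient, $L_i\ge0$. We assume throughout that a saddle point exists. We study the iteration

$$\begin{aligned}
x_k&=\operatorname{prox}_{\tau g_1}\big(x_{k-1}-\tau\nabla h_1(x_{k-1})-\tau A^*y_{k-1}\big),\\
y_k&=\operatorname{prox}_{\sigma g_2}\big(y_{k-1}-\sigma\nabla h_2(y_{k-1})+\sigma A(x_k+\theta(x_k-x_{k-1}))\big),
\end{aligned}\tag{2}$$

with constant stepsizes $\tau,\sigma>0$ and $\theta\in[0,1]$.

For $\theta=1$ this is the Chambolle–Pock method [5] when $h_1=h_2=0$, and the Condat–Vũ method [6, 17] in general. For $\theta=0$ it is the Arrow–Hurwicz method [1], which is also the original PDHG method of Zhu and Chan [22]. If in addition the $F_i$ are indicator functions, it is projected alternating gradient descent–ascent (AltGDA).

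Li and Yan [11] showed, for the related PAPC method, that the classical bound $\tau\sigma\|A\|^2\le1$ can be raised to $4/3$ and no further. Their result raises a general question: for which parameters do the basic primal–dual methods work on all convex problems?

### 1.1 The best previous results

**Positive extrapolation.** Let $h_1=h_2=0$. For $\theta=1$, Yan and Li [20] proved convergence when $\tau\sigma\|A\|^2<4/3$. For $\theta>\frac12$, Banert, Upadhyaya and Giselsson [4] proved the sharp bound $4/(1+2\theta)$. For $0<\theta\le\frac12$, Upadhyaya [16] obtained the bound
$$\frac{4\theta(2-\theta)}{1-2\theta+9\theta^2-4\theta^3},$$
which is smaller than 2 and tends to 0 with $\theta$. With a smooth term $h_1$ and $\theta=1$, the standard condition is $\tau\sigma\|A\|^2+\tau L_1/2<1$; see [6] and, for the gap rate, [7].

**No extrapolation.** For $\theta=0$ the iterates need not converge [9], so the question concerns their averages.

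- Chambolle and Pock [5] proved the rate $O(N^{-1/2})$ with a bounded dual domain and horizon-dependent steps.
- He, You and Yuan [9] proved convergence under strong convexity, with steps restricted by the modulus.
- Bailey, Gidel and Piliouras [3] proved boundedness and the rate $O(1/N)$ for unconstrained bilinear games. Bailey [2] extended the rate to unconstrained network games.
- Nan, Das Gupta, Iyengar and Kroer [12] proved $O(1/N)$ for matrix games with an interior equilibrium. They also gave numerical evidence for this rate on general compact convex sets.
- The same authors [13] recently proved $O(1/N)$ for all finite matrix games, that is, for simplex constraints.

Alternating mirror descent is studied in [14, 19]. To my knowledge, for general convex $F_i$ neither boundedness nor convergence of the averages was known for any fixed positive value of $\tau\sigma\|A\|^2$.

### 1.2 New results

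For $z=(x,y)$ and $v=(x',y')\in\operatorname{dom}F_1\times\operatorname{dom}F_2$, write
$$\|z\|^2=\frac{|x|^2}{\tau}+\frac{|y|^2}{\sigma},\qquad \Gamma(z;v)=\mathcal L(x,y')-\mathcal L(x',y),\qquad \bar z_N=\frac1N\sum_{k=1}^Nz_k .$$

**Theorem 1.** Let $\theta\in[0,1]$, $\tau L_1<2$, $\sigma L_2<2$, and

$$\tau\sigma\|A\|^2<\frac{(2-\tau L_1)(2-\sigma L_2)}{\max\{2,\,1+2\theta\}}. \tag{3}$$

There is a constant $K$, depending only on $\theta$, $\tau L_1$, $\sigma L_2$ and $\tau\sigma\|A\|^2$, such that the following hold for every $z_0$ and every saddle point $z^\star$, with $d_0=\|z_0-z^\star\|$.

(a) $\sup_k\|z_k-z^\star\|\le Kd_0$ and $\sum_{k\ge1}\Gamma(z_k;z^\star)\le Kd_0^2$.

(b) The averages $\bar z_N$ converge weakly to a saddle point, and for all $v$ and $N$,
$$\Gamma(\bar z_N;v)\le \frac{Kd_0\,(d_0+\|v-z^\star\|)}{N}.$$

(c) If $\theta>0$, or if one of $F_1,F_2$ is strongly convex, then $z_k$ converges weakly to a saddle point.

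(d) If $F_i$ is $\mu_i$-strongly convex for $i=1,2$, then $\|z_N-z^\star\|\le K2^{-\lfloor N/N_0\rfloor}d_0$, where $N_0=\lceil 4K^3/\min\{\tau\mu_1,\sigma\mu_2\}\rceil$.

In the theorem, $\|A\|$ may be replaced by any upper bound for it.

Without smooth terms and for $\theta\in[0,\frac12]$, condition (3) is $\tau\sigma\|A\|^2<2$. For Condat–Vũ with $L_2=0$, it is $\frac34\tau\sigma\|A\|^2+\frac12\tau L_1<1$. For $\theta\ge\frac12$ without smooth terms, it is the known bound of [4].

On bounded domains we determine exactly when the gap of the averages tends to zero.

**Theorem 2.** Let $\theta=0$ and $h_1=h_2=0$. Suppose that $\operatorname{dom}g_1\ni x_0$ and $\operatorname{dom}g_2\ni y_0$ have finite diameters $d_1$ and $d_2$. Put $\Omega^2=d_1^2/\tau+d_2^2/\sigma$ and $\operatorname{Gap}_N=\sup_v\Gamma(\bar z_N;v)$.

(a) If $\tau\sigma\|A\|^2\le1$, then $\operatorname{Gap}_N\le8\Omega^2/N$.

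(b) If $\tau\sigma\|A\|^2<2$, then $\operatorname{Gap}_N\le2K\Omega^2/N$.

(c) If $\tau\sigma\|A\|^2=2$, then $\operatorname{Gap}_N=O(\Omega^2/\sqrt N)$, with an absolute constant.

(d) For every value of $\tau\sigma\|A\|^2$ above 2, there are a bilinear game on two polytopes in $\mathbb R^3$ and a starting point for which $\operatorname{Gap}_N$ has a positive limit.

With balanced steps, (a) gives $\operatorname{Gap}_N\le16\|A\|d_1d_2/N$ for AltGDA on arbitrary closed bounded convex sets.

**Theorem 3 (sharpness).**

(a) For every $c>2$ there is $\theta_0>0$ with the following property. For each $\theta\in[0,\theta_0)$ there is a problem on $\mathbb R^4\times\mathbb R^4$, with $h_i=0$, strongly convex $g_i$ and $\tau\sigma\|A\|^2=c$, on which some trajectory and its averages diverge exponentially.

(b) Let $\theta\in[\frac12,1]$, $\tau L_1<2$ and $\sigma L_2<2$. For any parameter values violating (3), the iterates fail to converge on some problem.

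The method also applies to any number of players. Let $J=(J_{ij})$ be a bounded skew-adjoint block operator with zero diagonal blocks. Let $F(z)=\sum_i(g_i+h_i)(z_i)$, with $g_i,h_i$ as above and all $\nabla h_i$ being $L$-Lipschitz. The solutions of $0\in\partial F(z)+Jz$ are the equilibria of the network game in which player $i$ has loss $(g_i+h_i)(z_i)+\langle z_i,(Jz)_i\rangle$. Round-robin play is
$$z_{k,i}=\operatorname{prox}_{\tau g_i}\Big(z_{k-1,i}-\tau\nabla h_i(z_{k-1,i})-\tau\sum_{j<i}J_{ij}z_{k,j}-\tau\sum_{j>i}J_{ij}z_{k-1,j}\Big).$$
Let $B$ be the strictly lower block triangular part of $J$, and let $\operatorname{nr}(B)\le\|B\|$ be the numerical radius of its complexification.

**Theorem 4.** Suppose that an equilibrium exists and that $\tau(\sqrt2\operatorname{nr}(B)+L/2)<1$. Then Theorem 1(a),(b) hold for round-robin play, with equilibria in place of saddle points, $\|z\|^2=|z|^2/\tau$, and $\Gamma(z;v)=F(z)-F(v)+\langle Jv,z\rangle$. The constant depends only on $\tau\operatorname{nr}(B)$ and $\tau L$.

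### 1.3 The method

We add the subgradient inequalities between pairs of iterates, with weights depending on the time lag, and evaluate the sum by Fourier analysis. This is the multiplier method of O'Shea, Zames–Falb and Willems–Brockett [15, 21, 18], brought into optimization by Lessard, Recht and Packard [10].

There are two obstacles. First, for $\theta=0$ the method has undamped rotations at a whole interval of frequencies, so the multiplier must have an exactly prescribed phase on that interval. Section 3 constructs such a multiplier. Second, this multiplier involves the infinite future, and its frequency inequality is not strict. Section 2 handles this by continuing a finite trajectory harmonically, which removes all terminal terms.

The counterexamples use rotating trajectories, in the spirit of the heavy-ball cycles of [8].

## 2. An a priori estimate

### 2.1 Normalization

Substituting $x=\sqrt\tau\,x'$ and $y=\sqrt\sigma\,y'$ replaces $A,L_1,L_2$ by $\sqrt{\tau\sigma}A,\tau L_1,\sigma L_2$. **From now on all stepsizes equal 1**, and $s=\|A\|$.

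Both algorithms have the following form. The space is a direct sum of $n$ blocks, $g=\sum g_i$, $h=\sum h_i$, $F=g+h$, and all $L_i<2$. There are bounded operators $B,D$ such that $J=B+D$ is skew-adjoint and

$$p_k:=z_{k-1}-z_k-\nabla h(z_{k-1})-Bz_k-Dz_{k-1}\in\partial g(z_k)\qquad(k\ge1). \tag{4}$$

For (2), take $B(x,y)=(0,-(1+\theta)Ax)$ and $D(x,y)=(A^*y,\theta Ax)$. For round-robin play, take $D=-B^*$. In both cases the solutions are the zeros of $\partial F+J$, and $\Gamma(z;v)=F(z)-F(v)+\langle Jv,z\rangle$.

Put $\xi_k=p_k+\nabla h(z_k)\in\partial F(z_k)$ and $\Phi(z)=z-\nabla h(z)-Dz$. Then

$$\xi_k+Jz_k=\Phi(z_{k-1})-\Phi(z_k). \tag{5}$$

Since $I-\nabla h$ is nonexpansive, $\Phi$ is $(1+\|D\|)$-Lipschitz. For a solution $z^\star$, define
$$e_k=e_k(z^\star)=\langle\xi_k+Jz^\star,z_k-z^\star\rangle=\langle\xi_k+Jz_k,z_k-z^\star\rangle\ge0 .$$

Translate $z^\star$ to the origin. Subtract from $h$ its tangent at $z^\star$, and from $g$ its supporting affine function at $z^\star$ with slope $-Jz^\star-\nabla h(z^\star)$. This preserves (4), $\Gamma$ and $e_k$. We may therefore assume
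$$z^\star=0,\qquad g_i,h_i\ge0,\qquad g_i(0)=h_i(0)=0,\qquad e_k=\langle\xi_k,z_k\rangle .$$
The subgradient inequality and (5) give

$$\Gamma(z_k;v)\le e_k+\langle\Phi(z_k)-\Phi(z_{k-1}),v\rangle. \tag{6}$$

By convexity of $\Gamma(\cdot\,;v)$,

$$N\,\Gamma(\bar z_N;v)\le\sum_{k=1}^Ne_k+\langle\Phi(z_N)-\Phi(z_0),v\rangle . \tag{7}$$

Our task is thus to bound $\sup|z_k|$ and $\sum e_k$.

### 2.2 Multipliers

For $t\in[0,\pi/2]$ write
$$w=e^{-2it},\qquad S=\sin t,\qquad C=\cos t,\qquad \int f:=\frac2\pi\int_0^{\pi/2}f(t)\,dt .$$
For a square-summable sequence $(u_k)_{k\in\mathbb Z}$ in a real Hilbert space, let $\hat u=\sum_ku_kw^k$, with values in the complexification. Parseval's identity reads
$$[u,u']:=\sum_k\langle u_k,u'_k\rangle=\int\operatorname{Re}\langle\hat u,\hat u'\rangle .$$
Fourier inversion gives $|u_k|\le\int|\hat u|$. A delay by one step corresponds to multiplication by $w$.

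A **multiplier** is a series $M=\sum_{j\in\mathbb Z}m_jw^j$ with real summable coefficients such that
$$m_j\le0\quad(j\ne0),\qquad \delta(M):=\sum_jm_j>0 .$$
It acts by $(Mu)_k=\sum_jm_ju_{k-j}$. Its adjoint $(M^*u)_k=\sum_jm_ju_{k+j}$ has symbol $\overline M$. Note that $\operatorname{Re}M\ge\delta(M)$.

Define real functions $R$ and $E$ by $Me^{-it}=R-iE$. Then

$$\operatorname{Re}\big(M(1-w)\big)=2SE,\qquad |Mw-\overline M|=2|E|,\qquad E=S\operatorname{Re}M-C\operatorname{Im}M. \tag{8}$$

Call $M$ **admissible** if $E\ge0$ and $\operatorname{Im}M\ge0$ on $[0,\pi/2]$. In that case

$$0\le E\le S\operatorname{Re}M. \tag{9}$$

In the next three lemmas, $M$ is a multiplier, $\delta=\delta(M)$, and $\varphi\ge0$ is convex and lsc with $\varphi(0)=0$.

**Lemma 5 (harmonic extension).** Any $u_1,\dots,u_N\in\operatorname{dom}\varphi$ extend to a summable sequence on $\mathbb Z$ such that
$$u_k=0\ \ (k\le0),\qquad (M^*u)_k=0\ \ (k>N),\qquad \sup_k|u_k|=\max_{1\le k\le N}|u_k|,\qquad\sum_k\varphi(u_k)<\infty .$$

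*Proof.* Put $\alpha_j=|m_j|/m_0$ for $j\neq0$, so that $\sum\alpha_j<1$. On summable sequences with prescribed entries for $k\le N$, consider the map that replaces each $u_k$, $k>N$, by $\sum_j\alpha_ju_{k+j}$. It is a contraction in $\ell^1$.

For $l\in\{1,\dots,N\}$, apply it to the scalar data equal to 1 at $l$ and 0 at all other $k\le N$. Let $(c_{kl})_k\in\ell^1$ be the fixed point. Iterating from the zero extension shows that $c_{kl}\ge0$ and $\sum_lc_{kl}\le1$. The sequence $u_k=\sum_lc_{kl}u_l$ has the required properties, since $\varphi(u_k)\le\sum_lc_{kl}\varphi(u_l)$. ∎

**Lemma 6.** Let $u,q\in\ell^2$, with $\sum_k\varphi(u_k)<\infty$ and $q_k\in\partial\varphi(u_k)$ for $1\le k\le N$. Suppose that for every other $k$, either $u_k=q_k=0$ or $(M^*u)_k=0$. Then
$$[q,M^*u]\ge\delta\sum_{k=1}^N\langle q_k,u_k\rangle .$$

*Proof.* Write $\varphi_k=\varphi(u_k)$. For $1\le k\le N$, the subgradient inequality gives
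$$\langle q_k,(M^*u)_k\rangle=\delta\langle q_k,u_k\rangle+\sum_{j\ne0}|m_j|\langle q_k,u_k-u_{k+j}\rangle\ge\delta\big(\langle q_k,u_k\rangle-\varphi_k\big)+(M^*\varphi)_k .$$
For every other $k$ we have $\langle q_k,(M^*u)_k\rangle=0\ge(M^*\varphi)_k$. In the first case this holds because $\varphi_k=0$ and $\varphi\ge0$. In the second it is Jensen's inequality for $u_k=\sum\alpha_ju_{k+j}$, with the remaining weight placed at 0.

Now sum over $k\in\mathbb Z$ and use $\sum_k(M^*\varphi)_k=\delta\sum_k\varphi_k\ge\delta\sum_{k=1}^N\varphi_k$. ∎

**Lemma 7 (explicit gradient steps).** Suppose that $M$ is admissible and $\nabla\varphi$ is $L$-Lipschitz, and let $\lambda>L$. For $u\in\ell^2$ and $G_k=\nabla\varphi(u_k)$,
$$\sum_k\langle G_{k-1},(M^*u)_k\rangle\ge\delta\Big(1-\frac L\lambda\Big)[G,u]-\lambda\int SE|\hat u|^2 .$$

*Proof.* We have $G\in\ell^2$ and $\sum\varphi(u_k)<\infty$. Smooth convex functions satisfy $|G_k|^2\le L\langle G_k,u_k\rangle$ and
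$$\langle G_k,u_k-u_{k-j}\rangle\ge\varphi(u_k)-\varphi(u_{k-j})+\frac1{2\lambda}|G_k-G_{k-j}|^2 .$$
Multiply by $|m_j|$ and sum over $k$ and $j\ne0$. The function values cancel, and
$$[G,Mu]\ge\delta[G,u]+\frac{[G,MG]-\delta[G,G]}\lambda\ge\delta\Big(1-\frac L\lambda\Big)[G,u]+\frac1\lambda\int\operatorname{Re}M\,|\hat G|^2 .$$
The sum in the lemma equals $\int\operatorname{Re}\langle Mw\hat G,\hat u\rangle$, whereas $[G,Mu]=\int\operatorname{Re}\langle\overline M\hat G,\hat u\rangle$. By (8), they differ by at most $\int2E|\hat G||\hat u|$. Young's inequality and (9) give
$$2E|\hat G||\hat u|\le\frac{\operatorname{Re}M}{\lambda}|\hat G|^2+\lambda SE|\hat u|^2,$$
which completes the proof. ∎

### 2.3 The estimate

**Proposition 8.** Let $M_1,\dots,M_n$ be admissible multipliers with associated functions $E_i$, and let $\mathbf M=\operatorname{diag}(M_i)$. Suppose that there are $\kappa_i\in[0,2-L_i)$ such that

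$$\operatorname{Re}\langle\mathbf M(B+wD)v,v\rangle\ge-\sum_i\kappa_iSE_i|v_i|^2 \tag{10}$$

for all $t\in[0,\pi/2]$ and all complex vectors $v$. Let $\nu$ be the largest $\ell^1$ norm of their coefficient sequences, and put
$$\delta=\min_i\delta(M_i),\qquad\eta=\tfrac12\min_i(2-L_i-\kappa_i),\qquad\beta=(1+\|D\|)|z_0| .$$
Then
$$\sup_{k\ge1}|z_k|\le\frac{4n\nu^2\beta}{\delta^2\eta},\qquad\sum_{k\ge1}e_k\le\frac{8n\nu^3\beta^2}{\delta^3\eta^2}.$$
If $E_i\ge cS$ for some block $i$ and some $c>0$, then also $\sum_k|z_{k,i}-z_{k-1,i}|^2<\infty$.

*Proof.* **Step 1: an inequality for each horizon.** Fix $N$ and let $U_N=\max_i\max_{1\le k\le N}|z_{k,i}|$. Extend each block of $z_1,\dots,z_N$ by Lemma 5, using $M_i$ and $g_i$. Call the resulting sequence $u$, and its $i$-th block $u^i$. For all $k\in\mathbb Z$ define
$$q_k=u_{k-1}-u_k-\nabla h(u_{k-1})-Bu_k-Du_{k-1}+\mathbf 1_{k=1}\Phi(z_0).$$
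Then $q\in\ell^2$, $q_k=0$ for $k\le0$, and $q_k=p_k$ for $1\le k\le N$. Lemma 6, applied in each block, gives
$$[q,\mathbf M^*u]\ge\delta\sum_{k=1}^N\langle p_k,z_k\rangle .$$

Put $W_i=\int SE_i|\hat u^i|^2$. We bound from above the contribution of each part of $q$ to $[q,\mathbf M^*u]$.

- The part $u_{k-1}-u_k$ contributes $-2\sum W_i$, by (8).
- The part $-Bu_k-Du_{k-1}$ contributes at most $\sum\kappa_iW_i$, by (10).
- The gradient part contributes at most $\sum(L_i+\eta)W_i-\frac{\delta\eta}2\sum_{k=1}^N\langle\nabla h(z_k),z_k\rangle$. This is Lemma 7 with $\lambda=L_i+\eta\le2$, after dropping nonnegative terms of $[G,u]$.
- The initial term contributes at most $\beta\nu\sqrt n\,U_N$.

Since $\eta\le1$ and $2-\kappa_i-L_i-\eta\ge\eta$, we obtain

$$\frac{\delta\eta}2\sum_{k=1}^Ne_k+\eta\sum_iW_i\le\beta\nu\sqrt n\,U_N. \tag{11}$$

**Step 2: boundedness.** It suffices to bound $U_N$ at those $N$ for which $U_N=|z_{N,i}|$ for some $i$. At such a time, $|u^i_N|=\sup_k|u^i_k|$. The triangle inequality then gives
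$$|(M_iu^i)_N|\ge\delta U_N .$$
On the other hand, $(M_i^*u^i)_{N+1}=0$. Hence $(M_iu^i)_N$ is the entry at $N+1$ of the sequence with transform $(M_iw-\overline{M_i})\hat u^i$. By (8), (9), Cauchy–Schwarz and (11),
$$\delta^2U_N^2\le\Big(\int2E_i|\hat u^i|\Big)^2\le4W_i\int\frac{E_i}S\le4\nu W_i\le\frac{4\nu^2\beta\sqrt n}{\eta}\,U_N .$$
Thus $U_N\le4\nu^2\beta\sqrt n/(\delta^2\eta)$ for all $N$. This proves the first bound, and (11) gives the second.

Finally, suppose $E_i\ge cS$. Then $\sum_{k=2}^N|z_{k,i}-z_{k-1,i}|^2\le\int4S^2|\hat u^i|^2\le4W_i/c$, which is bounded in $N$ by (11). ∎

## 3. A multiplier with exact phase on a band

**Proposition 9.** For every $\varepsilon\in(0,\frac1{100}]$ there is an admissible multiplier $M$ with $\delta(M)=\sqrt2\,\varepsilon$, $\sum|m_j|\le8$ and $m_1\le-m_0/3$, such that on $[0,\pi/2]$:

(i) $E=0$ for $t\le\frac\pi4-\varepsilon$, $E\le\varepsilon$ for $t\le\frac\pi4$, and $E(\frac\pi2)>0$;

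(ii) $R>0$ for $t<\frac\pi2$;

(iii) $2S^3R\ge C(1+2S^2)E$.

*Proof.* We choose $E$ first. Write $\gamma=-\cos2t=2S^2-1$, and set
$$E(t)=\gamma_+(6-\gamma^2)+\big(\varepsilon-|t-\tfrac\pi4|\big)_+\qquad(0\le t\le\tfrac\pi2).$$
This function is nonnegative and satisfies (i). Extend it to an odd $2\pi$-periodic function with $E(\pi-t)=E(t)$. Its sine series contains only odd frequencies $r\geq1$.

**Fourier coefficients.** On $[\frac\pi4,\frac\pi2]$ the first summand equals $(\cos6t-21\cos2t)/4$. For $\lambda\in\{2,6\}$ and odd $r$, integration by parts gives
$$\int_{\pi/4}^{\pi/2}\cos\lambda t\,\sin rt\,dt=\frac{\lambda\sin(\lambda\pi/4)\sin(r\pi/4)}{r^2-\lambda^2}.$$
Adding the contribution of the second summand, we find $\int_0^{\pi/2}E\sin rt\,dt=c_r\sin(r\pi/4)$, where
$$c_r=\frac{2(1-\cos r\varepsilon)}{r^2}-\frac32\Big(\frac7{r^2-4}+\frac1{r^2-36}\Big).$$
The first term lies between 0 and $\min\{\varepsilon^2,4/r^2\}$. The bracket equals $184/135$ for $r=3$, equals $8/33$ for $r=5$, and exceeds $8/r^2$ for $r\ge7$. Hence $c_r<0$ for every $r\ge3$. Also $0<c_1<4$ and $c_3<-2$.

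Let $\chi_r=\sqrt2\sin(r\pi/4)\in\{\pm1\}$ and $a_r=2\sqrt2\,c_r/\pi$. Then $E=\sum_r\chi_ra_r\sin rt$, and the series converges absolutely. Define
$$M=\sum_{r\ge1\text{ odd}}a_r\,w^{(\chi_rr-1)/2}.$$
The exponents are distinct, $m_0=a_1$ and $m_1=a_3$. So $m_j\le0$ for $j\ne0$, and $m_1\le-m_0/3$.

We have $Me^{-it}=\sum a_re^{-i\chi_rrt}$. Its imaginary part is $-E$, as required. Its real part is
$$R(t)=\sum_ra_r\cos rt=\frac{E(\frac\pi4+t)+E(\frac\pi4-t)}{\sqrt2}.$$
For $0\le t\le\frac\pi2$, the contributions of the triangular bumps at $3\pi/4$ and $-\pi/4$ cancel. What remains is
$$R(t)=\sqrt2\,SC(5+\gamma^2)+\sqrt2\,(\varepsilon-t)_+ .$$
This proves (ii). It also gives $\delta(M)=R(0)=\sqrt2\varepsilon>0$. Thus $M$ is a multiplier, and $\sum|m_j|<2m_0<8$.

**Proof of (iii).** For $\gamma<-\frac12$ we have $E=0$, and there is nothing to prove. For $\gamma\ge-\frac12$, since $2S^2=1+\gamma$, it suffices to show that

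$$\frac{(1+\gamma)^2(5+\gamma^2)}{\sqrt2}-(2+\gamma)\gamma_+(6-\gamma^2)\ge3\varepsilon. \tag{12}$$

This is clear for $-\frac12\le\gamma\le0$. For $\gamma\ge0$, use $\gamma\le(1+\gamma)^2/4$ and $2\sqrt2>14/5$. The left side of (12) is then at least
$$\frac{(1+\gamma)^2}4\Big(\frac{14}5(5+\gamma^2)-(2+\gamma)(6-\gamma^2)\Big)\ge\frac14\Big(2-6\gamma+\frac{24}5\gamma^2\Big)\ge\frac1{32}>3\varepsilon .$$

Finally, (iii) implies $\operatorname{Im}M=SR-CE\ge0$, so $M$ is admissible. ∎

## 4. Proofs of Theorems 1 and 4

### 4.1 Verification of (10) for iteration (2)

Put $T=1+\theta(1-w)$. For $v=(x,y)$ we have $(B+wD)v=(wA^*y,-TAx)$. The left side of (10) is therefore at least $-s|M_2T-\overline{M_1w}|\,|x||y|$. Thus (10) holds whenever

$$s^2\,|M_2T-\overline{M_1w}|^2\le4\kappa_1\kappa_2S^2E_1E_2. \tag{13}$$

By (3), we can choose $\kappa_i\in(0,2-L_i)$ with $\max\{2,1+2\theta\}s^2<\kappa_1\kappa_2$.

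**Case $0\le\theta\le\frac12$.** Choose $\varepsilon\le\frac1{100}$ so small that $S_0=\sin(\frac\pi4-\varepsilon)$ satisfies $s^2\le\kappa_1\kappa_2S_0^2$. With $M$ from Proposition 9, take
$$M_1=M,\qquad M_2=M/T .$$
For $\theta=0$, inequality (13) reads $s^2E^2\le\kappa_1\kappa_2S^2E^2$. It holds because $E=0$ when $S\le S_0$. For general $\theta$, we first check that $M_2$ is admissible.

Let $\rho=\theta/(1+\theta)\le\frac13$. The $j$-th coefficient of $M_2$ is $(1+\theta)^{-1}\sum_{l\ge0}\rho^lm_{j-l}$. For $j<0$ all terms are nonpositive. For $j\ge1$ the only possibly positive term is $\rho^jm_0$, and $\rho^jm_0+\rho^{j-1}m_1\le0$. Also $\delta(M_2)=\delta(M)$. So $M_2$ is a multiplier.

The quantity $\operatorname{Im}(M\overline T)$ is affine in $\theta$. At $\theta=0$ it equals $\operatorname{Im}M\ge0$. At $\theta=\frac12$ we have $Te^{-it}=C(1+2S^2)-2iS^3$, so it equals $2S^3R-C(1+2S^2)E\ge0$. Hence $\operatorname{Im}M_2\ge0$.

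Since $T=1+2\theta S^2+2i\theta SC$,

$$E_2=\frac{(1+2\theta S^2)E+2\theta SCR}{1+4\theta(1+\theta)S^2}\ge0. \tag{14}$$

Thus $M_2$ is admissible. Inserting (iii) into (14) gives
$$S^2E_2\ge\frac{\theta+(1+\theta)S^2}{1+4\theta(1+\theta)S^2}\,E\ \ge\ \min\{S^2,\tfrac12\}\,E\ \ge\ S_0^2E .$$
For $S^2\ge\frac12$, the middle inequality follows from $(1-2\theta)(2(1+\theta)S^2-1)\ge0$. For $S^2\le\frac12$, it follows from
$$1+S^2-4(1+\theta)S^4\ge(1-2S^2)(1+3S^2)\ge0 .$$
As $|M_2T-\overline{M_1w}|=2E$, inequality (13) holds.

If $\theta>0$, then (14) also gives $E_2\ge S(E+2\theta CR)/4$. By (i), (ii) and compactness, $E_2\ge cS$ for some $c>0$.

**Case $\frac12<\theta\le1$.** Put $b=\theta-\frac12$ and take
$$M_1=1+\tfrac12(1-w)+b(1-\bar w),\qquad M_2=1 .$$
Then $E_1=2S(S^2+b)$, $E_2=S$ and $\operatorname{Im}M_1=(\frac12-b)\sin2t$. So both multipliers are admissible. Direct calculation gives
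$$(T-\overline{M_1w})e^{-it}=4S^2\big(bC-i(1+b)S\big).$$
Hence
$$|T-\overline{M_1w}|^2=16S^4\big(b^2+(1+2b)S^2\big)\le16S^4(1+b)(S^2+b)=4(1+2\theta)S^2E_1E_2,$$
and (13) follows.

### 4.2 Proof of Theorem 1

Proposition 8 applies at every saddle point, and $\|D\|\le s$. Choose $K\ge1$ so that

$$\sup_k|z_k|\le Kd_0,\qquad\sum_ke_k\le Kd_0^2. \tag{15}$$

**Parts (a) and (b).** Part (a) follows from (15) and (6) with $v=0$. The gap bound in (b) follows from (7), after enlarging $K$.

Let $\bar z$ be a weak cluster point of the averages. By weak lower semicontinuity, $\Gamma(\bar z;v)\le0$ for all $v\in\operatorname{dom}F$. This says precisely that $-J\bar z\in\partial F(\bar z)$. So $\bar z$ is a solution.

To prove that the cluster point is unique, let $z'$ and $z''$ be solutions and put $d=z''-z'$. By (5),
$$e_k(z')-e_k(z'')=\langle\Phi(z_{k-1})-\Phi(z_k),d\rangle .$$
The left side is summable, so $\langle\Phi(z_k),d\rangle$ converges. Cocoercivity gives $|\nabla h(z_k)|^2\le2e_k\to0$. Therefore $\langle(I-D)z_k,d\rangle$ converges.

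If $z'$ and $z''$ are both weak cluster points of $(\bar z_N)$, or both of $(z_k)$, it follows that

$$|d|^2=\langle Dd,d\rangle. \tag{16}$$

Write $d=(d_x,d_y)$. Monotonicity of $\partial F_1$ gives $\langle Ad_x,d_y\rangle\le0$, and monotonicity of $\partial F_2$ gives the reverse inequality. Thus $\langle Dd,d\rangle=(1+\theta)\langle Ad_x,d_y\rangle=0$, and $d=0$. This proves (b).

**Part (c).** Write $\Delta x_k=x_k-x_{k-1}$, and similarly for $y$. If $\theta>0$, then $E_2\ge cS$, so $\sum|\Delta y_k|^2<\infty$ by Proposition 8. The same holds if $F_2$ is strongly convex, because then $e_k\ge\mu_2|y_k|^2$.

The remaining case is $\theta=0$ with $F_1$ strongly convex. It reduces to the previous one, since $(y_k,x_{k+1})$ is a trajectory of (2) for the data $(F_2,F_1,-A^*)$.

So assume $\sum|\Delta y_k|^2<\infty$, and let $X_N^2=\sum_{k=1}^N|\Delta x_k|^2$. For $k\ge2$, the subgradient inequality for $g_1$ and the descent lemma for $h_1$ give
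$$(1-L_1/2)|\Delta x_k|^2\le F_1(x_{k-1})-F_1(x_k)-\langle y_{k-1},A\Delta x_k\rangle .$$
The iterates are bounded, and $0\le F(z_k)\le e_k$. Summation by parts therefore yields
$$(1-L_1/2)X_N^2\le O(1)+\sum_{k=2}^N\langle Ax_k,\Delta y_k\rangle .$$
Let $\xi_{k-1,2}\in\partial F_2(y_{k-1})$ be the second block of $\xi_{k-1}$. By convexity and (5),
$$\langle\xi_{k-1,2},\Delta y_k\rangle\le F_2(y_k)-F_2(y_{k-1}),\qquad|Ax_k-\xi_{k-1,2}|\le s|\Delta x_k|+s|\Delta x_{k-1}|+|\Delta y_{k-1}| .$$
Cauchy–Schwarz now gives $X_N^2=O(1+X_N)$, so $X_N$ is bounded.

Hence $z_k-z_{k-1}\to0$. By (6), every weak cluster point of $(z_k)$ is a solution. By the argument following (16), there is only one.

**Part (d).** Let $\mu$ be the smaller of the two rescaled moduli, so that $e_k\ge\mu|z_k|^2$. Applying (15) to the trajectory started at $z_k$ gives $|z_N|\le K|z_k|$ for $k\le N$. Therefore
$$N|z_N|^2\le K^2\sum_{k=1}^N|z_k|^2\le K^3|z_0|^2/\mu .$$
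The distance to the solution is thus at least halved every $N_0$ steps, and (15) bounds the intermediate iterates. ∎

### 4.3 Proof of Theorem 4

Treat the whole space as one block, so that $n=1$, and use $M$ from Proposition 9. Since $D=-B^*$,
$$\operatorname{Re}\langle M(B-wB^*)v,v\rangle=\operatorname{Re}\Big((R-iE)\cdot2i\operatorname{Im}\big(e^{it}\langle Bv,v\rangle\big)\Big)\ge-2\operatorname{nr}(B)E|v|^2 .$$
By hypothesis, we can choose $\kappa\in(0,2-L)$ and $\varepsilon$ with $2\operatorname{nr}(B)\le\kappa\sin(\frac\pi4-\varepsilon)$. Then (10) holds, by Proposition 9(i). Also $\|D\|\le2\operatorname{nr}(B)$.

The proof of Theorem 1(a),(b) now applies. Equation (16) forces $d=0$ because $\operatorname{nr}(B)<1$. ∎

**Remark (why the memory is infinite).** Let $\theta=0$ and $A=sI$ with $s>0$. Then (10) is equivalent to (13). Since $|M_2-\overline{M_1w}|\ge E_1+E_2$, it forces $E_1=E_2=0$ wherever $2S<s$. But the coefficient of $\sin t$ in the function $E$ of any multiplier is $m_0-m_{-1}>0$. So $E_i$ cannot be a trigonometric polynomial, and no finitely supported multipliers satisfy (10).

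## 5. Bounded domains: proof of Theorem 2

Part (b) follows from Theorem 1(b).

For (a) and (c), let $M$ be any multiplier with $E\ge0$, and put $\nu=\sum|m_j|$. Extend $z_1,\dots,z_N$ and $p_1,\dots,p_N$ by zero, obtaining sequences $u$ and $q$. Then
$$q_k=u_{k-1}-u_k-Bu_k-Du_{k-1}+\mathbf 1_{k=1}\Phi(z_0)-\mathbf 1_{k=N+1}\Phi(z_N).$$
Here $\Phi=I-D$ has norm at most $1+s$, and $|z_k|\le\Omega$.

The entry $(M^*u)_1$ involves only the $m_j$ with $j\ge0$, and $(M^*u)_{N+1}$ only those with $j<0$. So their norms sum to at most $\nu\Omega$. As in Section 4.1, $\operatorname{Re}\langle M(B+wD)v,v\rangle\ge-sE|v|^2$. Lemma 6, (8) and (7) now give

$$\delta(M)\sum_{k=1}^Ne_k+\int(2S-s)E|\hat u|^2\le(1+s)\nu\Omega^2,\qquad N\operatorname{Gap}_N\le\sum_{k=1}^Ne_k+(1+s)\Omega^2. \tag{17}$$

**Part (a).** Define $\psi(t)=\sin t$ for $|t|\le\pi/6$, and extend it by $\psi(t+\pi/3)=-\psi(t)$. Its Fourier series is
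$$\psi(t)=\sum_{r=3,9,15,\dots}b_r\sin rt,\qquad b_r=\frac{6\sqrt3}\pi\,\frac{\sin(r\pi/6)}{r^2-1}.$$
Evaluating at $t=\pi/6$ shows that $\sum|b_r|=\frac12$. Take
$$M=1-\sum_r|b_r|\,w^{(r\operatorname{sgn}b_r-1)/2}.$$
Then $\delta(M)=\frac12$, $\nu=\frac32$ and $E=\sin t-\psi(t)$. This function vanishes on $[0,\pi/6]$ and equals $\sin t-\sin(\pi/3-t)\ge0$ on $[\pi/6,\pi/2]$.

For $s\le1$ the integral in (17) is therefore nonnegative. Hence $\sum e_k\le6\Omega^2$ and $N\operatorname{Gap}_N\le8\Omega^2$.

**Part (c).** Let $s=\sqrt2$ and take $M$ from Proposition 9. By (i), $(2S-s)E\ge-2\varepsilon^2$. Also $\int|\hat u|^2\le N\Omega^2$. Thus
$$\sqrt2\,\varepsilon\sum_{k=1}^Ne_k\le(20+2\varepsilon^2N)\Omega^2 .$$
Choose $\varepsilon=1/(100\sqrt N)$ and use the second inequality in (17).

**Part (d).** Let $s>\sqrt2$ and $\alpha=s/\sqrt2-1\in(0,s)$. In $\mathbb R^3=\mathbb C\times\mathbb R$, set
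$$x_k=(i^k,0),\qquad y_k=(e^{-i\pi/4}i^k,1),\qquad A(\zeta,a)=(s\zeta,-\alpha a).$$
Then $\|A\|=s$. Let $P_1$ be the pyramid spanned by the four points $x_k$ and the apex $(0,1)$. Let $P_2$ be the square spanned by the $y_k$. We compute
$$x_{k-1}-A^*y_{k-1}-x_k=\alpha\big((1+i)i^k,\,1\big),\qquad y_{k-1}+Ax_k-y_k=\big(\sqrt2\,\alpha\,i^k,\,0\big).$$
The first vector has inner product $\alpha$ with $x_k$ and $\pm\alpha$ with every vertex of $P_1$. So it is normal to $P_1$ at $x_k$. In the same way, the second vector is normal to $P_2$ at $y_k$.

Hence $(x_k,y_k)$ is an AltGDA trajectory for the game $\langle Ax,y\rangle$ on $P_1\times P_2$. Its averages tend to $\bar x=(0,0)$ and $\bar y=(0,1)$, and
$$\max_{y\in P_2}\langle A\bar x,y\rangle-\min_{x\in P_1}\langle Ax,\bar y\rangle=\alpha>0 .\qquad∎$$

## 6. Divergence: proof of Theorem 3

**Part (a).** Let $s=\sqrt c>\sqrt2$. Identify $\mathbb R^4$ with $\mathbb C^2$, with coordinates indexed by $\pm$, and take $A=sI$. Choose an odd integer $m\ge3$ so large that the angles $t_\pm=\frac\pi4\pm\frac\pi{4m}$ satisfy $2\sin t_\pm<s$.

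Let $(\rho,\theta,\mu)$ be close to $(1,0,0)$, and put $w_\pm=\rho^{-1}e^{-2it_\pm}$. Let $b_\pm$ be the root of
$$b_\pm^2=-\frac{1+\theta(1-w_\pm)}{w_\pm}$$
that is close to $-ie^{it_\pm}$. Define
$$x_k^\pm=\frac{w_\pm^{-k}}{\sqrt{s-2\sin t_\pm}},\qquad y_k^\pm=b_\pm x_k^\pm,\qquad\lambda_\pm=w_\pm-1-sw_\pm b_\pm-\mu .$$
Set $p_k^\pm=\lambda_\pm x_k^\pm$ and $q_k^\pm=\lambda_\pm y_k^\pm$. These definitions give

$$\begin{aligned}x_{k-1}-sy_{k-1}-x_k&=p_k+\mu x_k,\\ y_{k-1}+s\big(x_k+\theta(x_k-x_{k-1})\big)-y_k&=q_k+\mu y_k.\end{aligned}\tag{18}$$

Write $\tilde x_k=\rho^{-k}x_k$, and define $\tilde y_k,\tilde p_k,\tilde q_k$ in the same way. Since $m$ is odd, these sequences have period $2m$. The real inner products $\langle\tilde p_l,\tilde x_k\rangle$ and $\langle\tilde q_l,\tilde y_k\rangle$ depend only on $k-l$.

At $(\rho,\theta,\mu)=(1,0,0)$ we have $|b_\pm|=1$ and $\lambda_\pm=ie^{-it_\pm}(s-2\sin t_\pm)$. With $r=2(k-l)+1$, both inner products then equal
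$$\sin rt_++\sin rt_-=2\sin\frac{r\pi}4\cos\frac{r\pi}{4m}.$$
Among odd $r$, the absolute value is largest exactly when $r\equiv\pm1\pmod{4m}$. The value is positive for $r\equiv1$ and negative for $r\equiv-1$. So, as a function of $l$ modulo $2m$, each inner product has a positive strict maximum at $l=k$.

These are finitely many strict inequalities. They persist for some $\rho>1$, some $\mu>0$, and all $\theta$ in an interval $[0,\theta_0)$. For such parameters define
$$g_1(x)=\frac{\big(\max_l\langle\tilde p_l,x\rangle\big)_+^2}{2\langle\tilde p_0,\tilde x_0\rangle}+\frac\mu2|x|^2,\qquad g_2(y)=\frac{\big(\max_l\langle\tilde q_l,y\rangle\big)_+^2}{2\langle\tilde q_0,\tilde y_0\rangle}+\frac\mu2|y|^2 .$$
Both functions are strongly convex and minimized at 0, so the origin is the unique saddle point.

At $x_k$ the maximum is attained at $l=k$ and equals $\rho^k\langle\tilde p_0,\tilde x_0\rangle$. Hence $p_k+\mu x_k\in\partial g_1(x_k)$. Likewise $q_k+\mu y_k\in\partial g_2(y_k)$. By (18), $(x_k,y_k)$ is a trajectory of (2). Its norm grows like $\rho^k$, and the norm of its average grows like $\rho^N/N$.

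**Part (b).** We use the usual linear example, as in [11, 4]. On $\mathbb R\times\mathbb R$ take $g_i=0$, $h_1=L_1x^2/2$, $h_2=L_2y^2/2$ and $A=s$. The iteration is linear, with characteristic polynomial
$$(\zeta-1+L_1)(\zeta-1+L_2)+s^2\big((1+\theta)\zeta-\theta\big).$$
Its value at $\zeta=-1$ is $(2-L_1)(2-L_2)-(1+2\theta)s^2$, which is nonpositive when (3) fails. So there is a real eigenvalue $\zeta\le-1$, and the iterates started at its eigenvector do not converge. ∎

## 7. What remains open

The constant $K$ is explicit but has not been optimized. At the endpoint $\tau\sigma\|A\|^2=2$, we do not know whether the rate in Theorem 2(c) is sharp, or whether the iterates stay bounded on unbounded domains.

For $0<\theta<\frac12$ without smooth terms, the exact threshold lies between 2 and $4/(1+2\theta)$. By Theorem 3(a) it tends to 2 as $\theta\to0$, but we have not determined the whole curve. We also do not claim that (3) is sharp when $\theta<\frac12$ and smooth terms are present.
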